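\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title[$\times a,\times b$ empirical measures of small entropy]{$\times a,\times b$ empirical measures of small entropy: the exact Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
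Let $a,b\geq2$ be integers, and let $K_t$ be the set of $x\in\R/\Z$ whose empirical measures under the $\times a,\times b$ action accumulate at a measure of $\times a$ entropy at most $t$. Usuki proved that $\dim_HK_t=O(\sqrt t)$. We determine $\dim_HK_t$ for all $a$, $b$ and $t$. For multiplicatively independent $a,b$ it is given by an isoperimetric problem in the unit square, which we solve in closed form when $a$ and $b$ are coprime. We also give a closed form for multiplicatively dependent pairs. As $t\to0$, the dimension has order $t$ if $a$ and $b$ are coprime and order $\sqrt t$ otherwise. As an application, we find the dimension of the set of points whose orbits are not semiequidistributed at a given ratio.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Throughout, $\T=\R/\Z$, $m_\T$ is the Lebesgue measure, $\|y\|$ is the distance from $y$ to the nearest integer, and $u_+=\max\{u,0\}$. Fix integers $a,b\geq2$. The commuting maps $T_ax=ax$ and $T_bx=bx$ generate the {\bf $\boldsymbol{\times a,\times b}$ action} of $\Z_{\geq0}^2$ on $\T$. The pair $a,b$ is {\bf multiplicatively independent} if $\log a/\log b$ is irrational.

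For such a pair, Furstenberg \cite{Fu} proved that $\T$ is the only infinite closed invariant set, and he conjectured that $m_\T$ is the only non-atomic invariant probability measure. Our results do not depend on this conjecture. They use the following theorem.

\begin{thm}[Rudolph \cite{Ru}, Johnson \cite{Jo}]
If $a,b$ are multiplicatively independent, then $m_\T$ is the only invariant and ergodic probability measure $\mu$ of the $\times a,\times b$ action with $h_\mu(T_a)>0$.
\end{thm}

By the ergodic decomposition, every invariant probability measure then has the form
\begin{equation}\label{decomp}
\mu=s'm_\T+(1-s')\mu_0,\qquad s'=\frac{h_\mu(T_a)}{\log a},
\end{equation}
where $\mu_0$ is invariant and $h_{\mu_0}(T_a)=0$.

The {\bf empirical measures} of $x\in\T$ are
$$\delta_x^N=\frac1{N^2}\sum_{m,n=0}^{N-1}\delta_{a^mb^nx}.$$
Their weak* accumulation points are invariant. For $0\leq t\leq\log a$, let $K_t$ be the set of $x$ for which some accumulation point $\mu$ satisfies $h_\mu(T_a)\leq t$. Usuki \cite{Us}, developing a construction of Fan, Queff\'elec and Queff\'elec \cite{FQQ}, showed that the empirical measures diverge on a set of full dimension. Extending a counting argument of Bowen \cite{Bo}, he also obtained the following estimate.

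\begin{thm}[Usuki \cite{Us}]\label{usuki}
For $0<t<\min\{\log b,(\log a)^2/\log b\}$,
$$\dim_HK_t\leq\frac{2\sqrt{t\log b}}{\log a+\sqrt{t\log b}}.$$
\end{thm}

An analogue for the diagonal action on $\mathrm{SL}_3(\R)/\mathrm{SL}_3(\Z)$ appears in \cite{Us2}. We know of no later improvement of Theorem \ref{usuki} in the literature. Here we compute $\dim_HK_t$ exactly. We always write
$$s=\frac t{\log a},\qquad \alpha=\min\{\log a,\log b\},\qquad\beta=\max\{\log a,\log b\},\qquad\Lambda=\alpha+\beta .$$

Let $S$ be the set of primes dividing $ab$. For $z=(m,n)\in\R^2$ and $p\in S$, put
$$\lambda_p(z)=(m\ord_pa+n\ord_pb)\log p,\qquad\lambda(z)=\sum_{p\in S}\lambda_p(z)=m\log a+n\log b.$$
The {\bf top} and the {\bf size} of a nonempty compact convex set $P\subset\R^2$ are
$$\tp P=\max_P\lambda,\qquad |P|=\max_P\lambda-\sum_{p\in S}\min_P\lambda_p .$$
The size is an anisotropic perimeter. Roughly speaking, the condition that $a^mb^nx$ be near $0$ for all lattice points $(m,n)\in NP$ has probability $e^{-N|P|}$, and it concerns $x$ up to precision $e^{-N\tp P}$.

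\begin{dfn}
Let $0\leq d\leq1$. A finite family of compact convex sets $P_i\subset[0,1]^2$ is {\bf $\boldsymbol d$-admissible} if
$$\sum_{i:\ \tp P_i\leq w}|P_i|\leq(1-d)w\qquad\text{for all }w\geq0.$$
We write $\A(d)$ for the supremum of the area of $\bigcup_iP_i$ over such families.
\end{dfn}

Let $K_t^0$ be the set of $x$ for which some accumulation point $\mu$ of $\delta_x^N$ satisfies $\mu(\{0\})\geq1-s$. Since entropy is affine, $K_t^0\subset K_t$. Our first main result is the following.

\begin{thm}\label{main}
If $a,b$ are multiplicatively independent, then for all $0\leq t\leq\log a$,
$$\dim_HK_t=\dim_HK_t^0=\sup\{d\in[0,1]\mid\A(d)\geq1-s\}.$$
\end{thm}

For coprime $a,b$ we solve the variational problem. The extremal configuration is an infinite sequence of pentagons shrinking to the corner $(1,1)$.

\begin{thm}\label{coprime}
Suppose that $a,b$ are coprime, and put
$$\sigma(d)=d-\frac12+\sqrt{\frac14+d(1-d)},\qquad d_*=\frac{\beta(\beta-\alpha)}{\alpha^2+\beta^2}.$$
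For $0\leq t\leq\log a$, the dimension $\dim_HK_t$ is the unique $d\in[0,1]$ such that
$$\frac t{\log a}=\begin{cases}d+\dfrac\alpha{2\beta}\,\sigma(d),&d\leq d_*,\\[3mm]1-\dfrac{(\alpha+\beta)^2}{4\alpha\beta}\bigl(1-\sigma(d)\bigr),&d\geq d_*.\end{cases}$$
\end{thm}

For $a=2$, $b=3$ and $t=\frac12\log2$, the dimension is $0.337\ldots$, while Theorem \ref{usuki} gives the bound $0.941\ldots$. For independent pairs with a common factor we do not have a closed form for $\A$.

The next result settles the dependent case. The function
$$\psi(d)=\frac1{\alpha\beta}\int_0^\alpha\bigl(d\Lambda-(1+d)u\bigr)_+\,du$$
is an increasing homeomorphism of $[0,1]$, equal to $d^2\Lambda^2/(2\alpha\beta(1+d))$ for small $d$.

\begin{thm}\label{dependent}
For all $a,b\geq2$ and $0\leq t\leq\log a$, we have $\dim_HK_t\leq\psi^{-1}(s)$. Equality holds if $a,b$ are multiplicatively dependent.
\end{thm}

It follows that the exponent $1/2$ in Theorem \ref{usuki} is optimal exactly when $a$ and $b$ have a common factor.

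\begin{cor}\label{order}
Let $t\to0$. If $\gcd(a,b)=1$, then $\dim_HK_t\sim\beta t/(\Lambda\log a)$. If $\gcd(a,b)>1$, then $\dim_HK_t$ lies between two positive multiples of $\sqrt t$.
\end{cor}

Following \cite{Us}, the orbit of $x$ is called {\bf $\boldsymbol s$-semiequidistributed} if $\liminf_N\int f\,d\delta_x^N\geq s\int f\,dm_\T$ for all continuous $f\geq0$. For independent $a,b$, Usuki observed that this holds outside $K_{s\log a}$. No exceptional set of smaller dimension suffices.

\begin{cor}\label{semi}
Let $a,b$ be multiplicatively independent and $0<s\leq1$. The set of points whose orbits are not $s$-semiequidistributed has Hausdorff dimension $\dim_HK_{s\log a}$.
\end{cor}

The main difficulty is the upper bound in Theorem \ref{main}. The pairs $(m,n)$ at which the orbit follows the zero entropy part $\mu_0$ could a priori be scattered over many scales between $1$ and $N$. Proposition \ref{amplify} passes from low complexity at a bounded scale to low complexity at a scale comparable to $N$. Its proof combines a martingale argument with Evertse's theorem on sums of $S$-units, a consequence of the subspace theorem.

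Section \ref{secexplicit} derives Theorem \ref{coprime} and the corollaries from the other two theorems. Theorem \ref{dependent} is proved in Section \ref{secdep}, and Theorem \ref{main} in Sections \ref{seclower} and \ref{secupper}. Unless otherwise indicated, $C$ and implied constants depend only on $a,b$.

\section{Proof of Theorem \ref{coprime} and Corollaries \ref{order} and \ref{semi}}\label{secexplicit}

In this section we assume Theorems \ref{main} and \ref{dependent}.

\begin{proof}[Proof of Theorem \ref{coprime}]
The function $\sigma$ is strictly concave and increases from $0$ to $1$ on $[0,1]$. Clearly $\A(1)=0$, so fix $0\leq d<1$. Then $\sigma=\sigma(d)$ satisfies $d\leq\sigma<1$ and
\begin{equation}\label{sigma}
\frac{(1-d)^2}{1-\sigma}=1-\frac{d^2}{1+\sigma}=1-d+\frac\sigma2 .
\end{equation}
For $c\geq0$, define the convex function
$$\Phi(c)=\max_{0\leq h\leq\alpha}\Bigl\{(1-d)ch-\frac{(1-d)^2}{1-\sigma}h^2\Bigr\}.$$
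We have $0\leq\Phi(c)\leq(1-\sigma)c^2/4$. The second inequality is an equality if $(1-\sigma)c\leq2\alpha(1-d)$, in particular if $c\leq\alpha$. We claim that $\alpha\beta\A(d)=\Phi(\Lambda)$.

Use the coordinates $u=(1-m)\log a$ and $v=(1-n)\log b$, exchanged if necessary so that the square becomes $[0,\alpha]\times[0,\beta]$. Areas are multiplied by $\alpha\beta$. Since $a,b$ are coprime,
$$\tp P=\Lambda-\min_P(u+v),\qquad|P|=\max_Pu+\max_Pv-\min_P(u+v).$$
Slicing by the level lines of $u+v$ shows that $P$ has area at most $G(\min_P(u+v),|P|)$, where
$$G(c,r)=\int_0^r\min\{r-y,\ c+y,\ \alpha\}\,dy .$$
Order a $d$-admissible family by increasing top, and put $c_j=\Lambda-(|P_1|+\dots+|P_j|)/(1-d)$. Then $c_j\geq\min_{P_j}(u+v)$, so $P_j$ has area at most $G(c_j,(1-d)(c_{j-1}-c_j))$. Thus $\alpha\beta\A(d)\leq\Phi(\Lambda)$ will follow from
\begin{equation}\label{bellman}
G\bigl(c',(1-d)(c-c')\bigr)+\Phi(c')\leq\Phi(c),\qquad0\leq c'\leq c.
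\end{equation}
Put $c''=(1-d)c+dc'$ and $h=\min\{\alpha,c''/2\}$. If $c'\leq h$, the first term equals $h(c''-h)-c'^2/2$. By \eqref{sigma}, the left side is then at most
\begin{equation}\label{quad}
(1-d)ch-h^2+dhc'-\frac{1+\sigma}4c'^2\leq(1-d)ch-h^2+\frac{d^2h^2}{1+\sigma}\leq\Phi(c).
\end{equation}
For fixed $c$, the values $c'$ with $c'\geq h$ form an interval. On it the first term of \eqref{bellman} equals $\int_0^{(1-d)(c-c')}\min\{y,\alpha\}\,dy$, so the left side is convex in $c'$. At the endpoints $c'=h$ or $c'=c$, and \eqref{bellman} holds there. This proves \eqref{bellman}.

Conversely, given $0\leq c\leq\Lambda$, take
$$h=\min\Bigl\{\alpha,\frac{(1-\sigma)c}{2(1-d)}\Bigr\},\qquad c'=\frac{2dh}{1+\sigma}\leq h\leq\frac c2 .$$
By \eqref{sigma}, $c''\geq2h$, with equality if $h<\alpha$. Hence $h\leq c''-h\leq\beta$. The pentagon
$$\{0\leq u\leq h,\ 0\leq v\leq c''-h,\ u+v\geq c'\}$$
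has top $\Lambda-c'$ and size $(1-d)(c-c')$, and lies in the strip $c'\leq u+v\leq c$. Its area is $\Phi(c)-\Phi(c')$, because $c'\leq\alpha$ and equality holds in \eqref{quad}. Start from $c=\Lambda$ and iterate $c\mapsto c'$. This gives $d$-admissible families whose areas tend to $\Phi(\Lambda)$, and the claim follows.

By concavity, $(1-\sigma(d))/(1-d)$ is decreasing, and it equals $2\alpha/\Lambda$ at $d_*$. So the maximum defining $\Phi(\Lambda)$ is attained at $h=\alpha$ if $d\leq d_*$, and equals $(1-\sigma)\Lambda^2/4$ if $d\geq d_*$. By \eqref{sigma}, $1-\A(d)$ is the expression in the theorem. It is an increasing homeomorphism of $[0,1]$, and Theorem \ref{main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
The coprime case follows from $\sigma(d)\sim2d$. Theorem \ref{dependent} gives the upper bound $O(\sqrt t)$, and also the lower bound for dependent pairs. Suppose that $a,b$ are independent and both divisible by a prime $p$. Put $u=\sqrt{2s\lambda_p(1,0)\lambda_p(0,1)}$. The set $\{z\in[0,1]^2\mid\lambda_p(z)\geq u\}$ has area at least $1-s$, top $\Lambda$, and size at most $\Lambda-u$. Hence $\dim_HK_t\geq u/\Lambda$.
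\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
An orbit is $s$-semiequidistributed if and only if every accumulation point satisfies $\mu\geq sm_\T$. So the set in question is contained in $K_t$, $t=s\log a$, by \eqref{decomp}, and it contains $K^0_{t'}$ for all $t'<t$. By Theorem \ref{main}, it suffices to show that $\A(d')\geq1-s$ implies $\A(d)>1-s$ for $d<d'$.

Choose $w_1>0$ such that $\{\lambda\leq w_1\}\cap[0,1]^2$ has area at most $s/2$, and an integer $n$ with $\Lambda/n\leq(d'-d)w_1$. Take a $d'$-admissible family covering an area greater than $1-s-s/(2n^2)$. We may assume that this area is at most $1-s$. Cut $[0,1]^2$ into $n^2$ equal squares. One of them has top greater than $w_1$ and contains an uncovered area of at least $s/(2n^2)$. Its size is $\Lambda/n$, so adding it gives a $d$-admissible family covering more than $1-s$.
\end{proof}

\section{Proof of Theorem \ref{dependent}}\label{secdep}

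We first set up the counting tool used in both upper bounds. For $r\in\Q$, let $\mathsf K(r)$ be $\log2$ times the prefix Kolmogorov complexity of $r$. We need only two elementary facts; see \cite{LV}. The first is Kraft's inequality $\sum_re^{-\mathsf K(r)}\leq1$. The second is that self-delimiting descriptions can be concatenated and passed to a fixed algorithm, at the cost of an additive constant. An integer $n$ has such a description of length $\log(|n|+1)+O(\log\log(|n|+16))$.

For $y\in\R$ and $M\geq0$, put
$$\kappa_M(y)=\min\{\mathsf K(r)\mid r\in\Q,\ \|y-r\|<e^{-M}\}.$$
This is an upper semicontinuous function on $\T$, and $\kappa_M\leq M+O(\log(M+2))$. The next lemma contains the easy halves of results of Lutz and Mayordomo \cite{Lu,May} and of Brudno \cite{Br}.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item $\dim_H\{x\in\T\mid\liminf_{M\to\infty}\kappa_M(x)/M\leq d\}\leq d$.
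\item If $\mu$ is $T_a$-invariant, then $\limsup_{M\to\infty}M^{-1}\int\kappa_M\,d\mu\leq h_\mu(T_a)/\log a$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d'>d$, an irrational point of the set in (i) satisfies $\|x-r\|<e^{-\mathsf K(r)/d'}$ for infinitely many $r$. Kraft's inequality gives (i).

Let $\mathcal I_n$ be the partition into $a$-adic intervals of length $a^{-n}$. Fix a prefix code for its elements with mean length $H_\mu(\mathcal I_n)+O(1)$. The codewords of $y,T_a^ny,\dots,T_a^{(k-1)n}y$ locate $y$ within $a^{-kn}$. Letting $k\to\infty$ and then $n\to\infty$ gives (ii).
\end{proof}

A {\bf window} is a pair $W=(q,M)$, where $M\geq0$ and $q=\prod_{p\in S}p^{n_p}$ with $n_p\in\Z$. Its size is $|W|=M$, its top is $\tp W=\log q+M$, and its {\bf range} is the interval $[\log q,\tp W]$. We write $W'=(q',M')\subset W$ if $q'/q\in\Z$ and $\tp W'\leq\tp W$. The {\bf hull} of finitely many windows is the smallest window containing them. Its first coordinate is the greatest common divisor of their first coordinates, and its top is their largest top.

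For $z=(m,n)\in\Z^2$, put $|z|=\max\{|m|,|n|\}$, $q_z=a^mb^n$ and $W(z,M)=(q_z,M)$. When a real number $x$ is fixed, we write $\kappa(W)=\kappa_M(qx)$.

\begin{lem}\label{decode}
Let $W_i=(q_i,M_i)$, $1\leq i\leq k$, be contained in $W=(q,M)$. The following hold with $\mathcal E=O((k+1)\log(M+2))$, uniformly in $x$.
\begin{enumerate}
\item If for all real $r_1,\dots,r_k$ the set
\begin{equation}\label{bohr}
\{y\in\T\mid\|(q_i/q)y-r_i\|\leq e^{-M_i},\ 1\leq i\leq k\}
\end{equation}
has measure at most $e^{-u}$, then $\kappa(W)\leq\sum_i\kappa(W_i)+M-u+\mathcal E$.
\item If the ranges of the $W_i$ cover the range of $W$ except for a set of length $\rho$, then $\kappa(W)\leq\sum_i\kappa(W_i)+\rho+\mathcal E$.
\item If $W$ is the hull of $W_1,W_2$, then $\kappa(W)\leq\kappa(W_1)+\kappa(W_2)+(M-M_1-M_2)_++\mathcal E$.
\item $\kappa(W_1)\leq\kappa(W)+\mathcal E$.
\end{enumerate}
If $W_i=W(z_i,L)$ with $L\geq2$ and $|z_{i+1}-z_i|=O(L)$, we can take $\mathcal E=O(k\log L+\log(M+2))$.
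\end{lem}

\begin{proof}
Replacing $x$ by $qx$, assume that $q=1$.

(i) Let $r_i$ realize $\kappa(W_i)$. Take powers of two $n\in[e^M,2e^M]$ and $\varrho_i\in[2e^{-M_i},4e^{-M_i}]$. List the points $y\in n^{-1}\Z/\Z$ with $\|q_iy-r_i\|\leq\varrho_i$ for all $i$. The grid point nearest to $x$ is on the list. The intervals of length $1/n$ centred at the listed points lie in a union of $5^k$ sets of the form \eqref{bohr}. So the list has at most $5^kne^{-u}$ entries. An entry is described by its position, the $r_i$, and the exponents of $n$, $\varrho_i$ and $q_i$. The exponents cost $\mathcal E$. In the last case of the lemma we describe the $q_i$ through the differences $z_{i+1}-z_i$.

(ii) Impose the conditions in \eqref{bohr} in order of increasing $q_i$. Let $w$ be the largest top so far, initially $0$, and skip $W_i$ if $\tp W_i\leq w$. The $i$th condition defines intervals of length $2e^{-\tp W_i}$ with spacing $1/q_i$. An interval of length $2e^{-w}$ meets at most $5e^{(\log q_i-w)_+}$ of them. Hence \eqref{bohr} has measure at most $2\cdot5^ke^{\rho-M}$, and (i) applies.

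(iii) Now $q_1,q_2$ are coprime integers, and we may assume that $\tp W_1=M$. The first condition defines $q_1$ intervals of length $2e^{-M}$ centred at $(r_1+h)/q_1$. Such an interval is compatible with the second condition only if $q_2h/q_1$ lies within $2e^{-M_2}$ of a given point of $\T$. This leaves at most $4q_1e^{-M_2}+1$ values of $h$. Since $\log q_1=M-M_1$, (i) applies.

(iv) Multiply a rational number realizing $\kappa(W)$ by $q_1$.
\end{proof}

Applying (iv) and (ii) to the hull of two windows, we get, for $z,w\in\Z^2$,
\begin{equation}\label{lip}
|\kappa(W(z+w,M))-\kappa(W(z,M))|\leq C\bigl(|w|+\log(M+2)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{dependent}]
The image under $\lambda$ of the area measure on $[0,1]^2$ has density $\chi/(\alpha\beta)$ on $[0,\Lambda]$, where
$$\chi(w)=\min\{w,\alpha,\Lambda-w\}=\int_0^\alpha1_{[u,\Lambda-u]}(w)\,du .$$
Let $x\in K_t$ and $d=\liminf\kappa_M(x)/M$. By Lemma \ref{basic}(i), the upper bound follows once we show that $\psi(d)\leq s$.

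For $\theta\in[0,1]$, let $\zeta_\theta(w)$ be the point dividing the segment $\{\lambda=w\}\cap[0,1]^2$ in the ratio $\theta:1-\theta$. These paths are uniformly Lipschitz. Fix a large $L$ and put
$$h_N(w)=\frac1L\int_0^1\kappa\bigl(W(\lfloor N\zeta_\theta(w)\rfloor,L)\bigr)\,d\theta,$$
with integer parts taken coordinatewise. Let $0\leq u\leq\alpha$ and $0\leq u'<L$. Apply Lemma \ref{decode}(ii) to $W=(1,N(\Lambda-u))$ and the windows $W(\lfloor N\zeta_\theta(w_i)\rfloor,L)$, where $w_i=u+(u'+iL)/N$, $i\geq0$, and $w_i+L/N\leq\Lambda-u$. The uncovered length is $Nu+O(L+N/L)$. Averaging over $\theta$ and $u'$ gives
$$d(\Lambda-u)\leq u+\int_u^{\Lambda-u}h_N(w)\,dw+O\Bigl(\frac{\log L}L\Bigr)+o(1)$$
as $N\to\infty$, uniformly in $u$. Since $h_N\geq0$, integration over $u$ yields
$$\frac1L\int\kappa_L\,d\delta_x^N=\frac1{\alpha\beta}\int_0^\Lambda h_N\chi\geq\psi(d)-O\Bigl(\frac{\log L}L\Bigr)-o(1).$$
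By upper semicontinuity, this lower bound passes to an accumulation point $\mu$ with $h_\mu(T_a)\leq t$. Letting $L\to\infty$ and using Lemma \ref{basic}(ii), we get $\psi(d)\leq s$.

Now let $a,b$ be powers of an integer $c$, and let $d=\psi^{-1}(s)$. We may assume that $0<d<1$. Put $u_0=d\Lambda/(1+d)$, so that $u_0/d=\Lambda-u_0$. Divide $[u_0/d,\Lambda]$ into $j$ equal intervals, and let $Z_j$ consist of $[u_0,u_0/d]$ and the final fraction $1-d$ of each of these intervals. Then $Z_j\cap[0,w]$ has length at most $(1-d)w$ for all $w$.

Put $N_j=2^{j^2}$. Let $E$ be the set of $x$ whose $i$th digit in base $c$ vanishes whenever $i\log c\in\bigcup_jN_jZ_j$. The unrestricted digits have lower density at least $d$, so $\dim_HE\geq d$ by the mass distribution principle. If $x\in E$, $z\in\Z_{\geq0}^2$ and $[\lambda(z),\lambda(z)+\sqrt{N_j}]\subset N_jZ_j$, then $\|q_zx\|\leq ce^{-\sqrt{N_j}}$. So every accumulation point of $\delta_x^{N_j}$ gives $\{0\}$ mass at least
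$$\lim_{j\to\infty}\frac1{\alpha\beta}\int_{Z_j}\chi=1-\frac{1+d}{\alpha\beta}\int_0^{u_0}\chi=1-\psi(d).$$
Hence $E\subset K_t^0\subset K_t$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}\label{seclower}

We begin with the Diophantine input, which is also needed for the upper bound. For a nonzero integer $n$, let $[n]$ be its largest positive divisor having no prime factor in $S$.

\begin{thm}[Evertse \cite{Ev}]\label{evertse}
Fix a finite set of primes $S$, an integer $k\geq2$ and $0<\varepsilon<1$. There are only finitely many tuples of nonzero integers $x_1,\dots,x_k$ with greatest common divisor $1$ such that $x_1+\dots+x_k=0$, no nonempty proper subsum vanishes, and $\prod_i[x_i]\leq(\max_i|x_i|)^{1-\varepsilon}$.
\end{thm}

A finite family of windows is {\bf free} if, for each nonempty subfamily, the sum of the sizes is at most the size of the hull.

\begin{lem}\label{norelation}
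Fix $k$ and $0<\varepsilon<1$, and let $R$ be large enough. Let $(q_i,M_i)$, $1\leq i\leq k$, be a free family whose hull has size at most $R$. If $\sum c_iq_i=0$ with integers $|c_i|\leq e^{M_i-\varepsilon R}$, then all $c_i$ vanish. This remains true if $S$ is replaced by any fixed finite set of primes.
\end{lem}

\begin{proof}
Suppose not. Passing to a minimal vanishing subsum, we may assume that all $c_i\neq0$, $k\geq2$, and no proper subsum vanishes. After rescaling, the $q_i$ are integers with greatest common divisor $1$. Let the $j$th window have the largest top. Freeness gives $\sum_{i\neq j}M_i\leq\log q_j$, so $\prod_{i\neq j}|c_i|\leq q_je^{-\varepsilon R}$.

Put $g=\gcd_i(c_iq_i)$, $x_i=c_iq_i/g$ and $X=\max|x_i|\leq e^R$. Each $p\in S$ fails to divide some $q_i$, so $g/[g]\leq\prod_i(|c_i|/[c_i])$. Therefore
$$1\leq\prod_i[x_i]\leq\frac1{[g]}\prod_i[c_i]\leq\frac1g\prod_i|c_i|\leq|x_j|e^{-\varepsilon R}\leq X^{1-\varepsilon}.$$
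In particular $X\geq e^{\varepsilon R}$. This contradicts Theorem \ref{evertse} for large $R$.
\end{proof}

Let $F_D(y)=\sum_{|c|<D}(1-|c|/D)e^{2\pi icy}\geq0$ be the Fej\'er kernel. We shall construct a generalized Riesz product on $K_t^0$ from the following factors.

\begin{lem}\label{factor}
Suppose that $\A(d)\geq1-s>\eta>0$ and $0<d_1<d$. For all large $N$ there are a set $Z\subset\{0,\dots,N-1\}^2$ with $\#Z\geq(1-s-\eta)N^2$ and a trigonometric polynomial $\rho\geq0$ with $\hat\rho\geq0$ and $\hat\rho(0)=1$, such that, as $N\to\infty$,
\begin{equation}\label{twosums}
\sum_{\xi\neq0,\ \hat\rho(\xi)\neq0}|\xi|^{d_1-1}\to0,\qquad\sum_{z\in Z}\bigl(1-\hat\rho(q_z)\bigr)\to0 .
\end{equation}
\end{lem}

\begin{proof}
Take a $d$-admissible family $P_1,\dots,P_k$ covering an area greater than $1-s-\eta/2$, with $k$ minimal. Each $P_i$ has positive area. Moreover, $\sum_{i\in I}|P_i|<|\conv\bigcup_{i\in I}P_i|$ whenever $\#I\geq2$. Otherwise we could replace these sets by their convex hull and keep admissibility. Define $W_i=(q_i,M_i)$ by
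$$q_i=\prod_{p\in S}p^{\lfloor N\min_{P_i}\lambda_p/\log p\rfloor},\qquad\tp W_i=N\tp P_i .$$
The hull of the $W_i$, $i\in I$, has size $N|\conv\bigcup_{i\in I}P_i|+O(1)$. Fix $d_2\in(d_1,d)$. For large $N$ the family $(W_i)$ is free, and
\begin{equation}\label{budget}
\sum_{i\in I}M_i\leq(1-d_2)\max_{i\in I}\tp W_i\qquad\text{for all }I\neq\emptyset.
\end{equation}
Put $R=2\Lambda N$ and $w_0=d_2\min_i\tp W_i$. Fix a small $\varepsilon>0$, independent of $N$, with $\varepsilon R\leq(d_2-d_1)w_0/4$. Let
$$\rho(x)=\prod_iF_{D_i}(q_ix),\qquad D_i=\lceil e^{M_i-\varepsilon R}/2\rceil,$$
and let $V\subset[-e^{\Lambda N},e^{\Lambda N}]$ be the support of $\hat\rho$.

By \eqref{budget}, the family stays free when we add $(1,w_0)$. So Lemma \ref{norelation} shows that $\hat\rho(0)=1$ and that $|\xi|>e^{w_0/2}$ for $\xi\in V\setminus\{0\}$.

Next fix a prime $p_0\notin S$. For $w_0/2\leq w\leq\Lambda N+1$, let $q_0$ be the least power of $p_0$ with $q_0\geq e^{(1-d_2)w}$. The hull of $(q_0,d_2w)$ and the $W_i$, $i\in I\neq\emptyset$, has size at least $\max\{w,\max_{i\in I}\tp W_i\}$. By \eqref{budget}, the family $(W_i)$ also stays free when we add $(q_0,d_2w)$. Hence the numbers $c_0q_0+\xi$, with integers $0\leq c_0\leq e^{d_2w-\varepsilon R}$ and $\xi\in V$, are distinct. Those with $|\xi|\leq e^w$ lie in $[-e^w,(p_0+1)e^w]$, so
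$$\#\bigl(V\cap[-e^w,e^w]\bigr)\leq Ce^{(1-d_2)w+\varepsilon R}\leq Ce^{(1-d_1)w}e^{-(d_2-d_1)w/2}.$$
Summing over integers $w$ gives the first limit in \eqref{twosums}.

Let $Z$ be the set of $z\in\{0,\dots,N-1\}^2$ such that $z\in NP_i$ and $\lambda(z)\leq\tp W_i-2\varepsilon R$ for some $i$. It has the required cardinality if $\varepsilon$ is small and $N$ is large. For such $z$, the ratio $q_z/q_i$ is an integer at most $e^{M_i-2\varepsilon R}$. Thus $\hat\rho(q_z)\geq1-2e^{-\varepsilon R}$, which gives the second limit.
\end{proof}

\begin{proof}[Proof of the lower bound]
We may assume that $s<1$. Let $\A(d)\geq1-s$ and $0<d_1<d$. We choose $N_n\to\infty$, $Z_n$ and $\rho_n$ inductively from Lemma \ref{factor}, with $\eta=(1-s)/(n+1)$. Let $\Gamma_n$ be the degree of $\rho_1\cdots\rho_{n-1}$. Take $N_n$ so large that the nonzero frequencies of $\rho_n$ exceed $2\Gamma_n$ in absolute value and both sums in \eqref{twosums} are at most $2^{-n}/(2\Gamma_n+1)$.

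Multiplication by $\rho_n$ does not change the Fourier coefficients of $\rho_1\cdots\rho_{n-1}$ in $[-\Gamma_n,\Gamma_n]$. So $\rho_1\cdots\rho_n\,dm_\T$ converges to a probability measure $\nu$, and $\hat\nu\geq\hat\rho_n$ for all $n$. Each nonzero frequency of $\nu$ is within $\Gamma_n$ of a nonzero frequency of some $\rho_n$. Therefore $\sum_{\xi\neq0}|\hat\nu(\xi)|^2|\xi|^{d_1-1}<\infty$. Thus $\nu$ has finite $d_1$-energy and vanishes on sets of dimension less than $d_1$; see \cite{Mat}.

Also $\int\sum_n\sum_{z\in Z_n}(1-\cos2\pi q_zx)\,d\nu(x)\leq1$. So $\max_{z\in Z_n}\|q_zx\|\to0$ for $\nu$-almost every $x$, and such $x$ belong to $K_t^0$. Hence $\dim_HK_t^0\geq d_1$, and we let $d_1\to d$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}\label{secupper}

From now on $a,b$ are multiplicatively independent. The forms $\lambda_p$ then span the dual of $\R^2$, so $|P|$ is comparable to the diameter of $P$. For a nonempty finite set $Q\subset\Z^2$, the hull of the windows $W(z,M)$, $z\in Q$, has size $M+|\conv Q|$.

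\begin{lem}\label{freebound}
Fix $k$. If $W_1,\dots,W_k\subset W$ form a free family and $|W|\leq R$, then, uniformly in $x$ and in the windows,
$$\kappa(W)\leq\sum_i\kappa(W_i)+|W|-\sum_i|W_i|+o(R)\qquad(R\to\infty).$$
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{decode}. Fix $\varepsilon\in(0,1)$ and put $D_i=\lceil e^{M_i-\varepsilon R}/2\rceil$. For large $R$, the function $\prod_iF_{D_i}((q_i/q)y-r_i)$ has integral $1$ by Lemma \ref{norelation}, and it is at least $\prod_i(D_i/4)$ on \eqref{bohr}. So \eqref{bohr} has measure at most $8^k\exp(k\varepsilon R-\sum M_i)$. Apply Lemma \ref{decode}(i).
\end{proof}

\begin{prop}\label{amplify}
For each $\eta>0$ there is $C_\eta$ with the following property. Let $\ell\geq C_\eta$ and $N\geq C_\eta\ell$ be integers, $L=\ell\log a$, and $x\in\T$. Then, for some $M\in[N/C_\eta,\eta N]$,
$$\delta_x^N(\{\kappa_M\leq2\eta M\})\geq\delta_x^N(\{\kappa_L\leq\eta L\})-\eta .$$
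\end{prop}

We first show how this proposition gives the theorem.

\begin{proof}[Proof of the upper bound]
By Lemma \ref{basic}(i), it suffices to prove that $\A(d)\geq1-s$ whenever some $x\in K_t$ satisfies $\liminf\kappa_w(x)/w>d'>d\geq0$. Let $\mu$ be an accumulation point of $\delta_x^N$ with $h_\mu(T_a)\leq t$. Let $\eta>0$ be small and $\varepsilon=\eta^{1/8}$.

By \eqref{decomp} and Lemma \ref{basic}(ii) for $\mu_0$, the open set $\{\kappa_L<\eta L\}$ has $\mu$-measure greater than $1-s-\eta$ for large $L$. Proposition \ref{amplify} therefore gives arbitrarily large $N$, a number $M\in[N/C_\eta,\eta N]$, and a set $Y\subset\{0,\dots,N-1\}^2$ such that
$$\#Y\geq(1-s-2\eta)N^2,\qquad\kappa(W(z,M))\leq2\eta M\quad(z\in Y).$$
Write $H(Q)=M+|\conv Q|$. Choose a maximal $I\subset Y$ for which the windows $W(z,M)$, $z\in I$, are free. Then $M\#I\leq CN$, so $\#I$ is bounded in terms of $\eta$. For $0\leq w\leq\Lambda N$, let $I_w=\{z\in I\mid\lambda(z)\leq w\}$. Apply Lemma \ref{freebound} to the windows at $I_w$ and $W=(1,w+M)$. Since $\kappa_{w+M}(x)\geq d'w$ for large $N$, we get
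\begin{equation}\label{Iw}
M\#I_w\leq(1-d')w+C\eta N .
\end{equation}

Next choose a partition of $I$ into blocks $Q$ which minimizes
$$\sum_Q\Bigl(H(Q)+\varepsilon\sqrt{MH(Q)}\Bigr).$$
Comparison with the partition into points gives
\begin{equation}\label{slack}
\sum_Q\bigl(H(Q)-M\#Q\bigr)\leq\varepsilon M\#I\leq C\varepsilon N,
\end{equation}
and each term on the left is nonnegative by freeness. We claim that every $z\in Y$ can be assigned to a block $Q$ with
\begin{equation}\label{near}
H(Q\cup\{z\})\leq H(Q)+\rho,\qquad\rho=17M/\varepsilon^2 .
\end{equation}
A point of $I$ is assigned to its own block. If $z\notin I$, maximality gives a nonempty $I'\subset I$ with $H(I'\cup\{z\})<M(\#I'+1)$. Let $Q_1,\dots,Q_r$ be the blocks meeting $I'$, with $u=H(Q_1)$ largest, and put $v=\sum_{i\geq2}H(Q_i)$.

Since $H-M$ is a sum of maxima of linear forms, $H(Q\cup Q')+H(Q\cap Q')\leq H(Q)+H(Q')$ whenever $Q\cap Q'\neq\emptyset$. Add the $Q_i$ to $I'\cup\{z\}$ one at a time, and use $H(Q_i\cap I')\geq M\#(Q_i\cap I')$. This gives
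$$H(\{z\}\cup Q_1\cup\dots\cup Q_r)\leq u+v+M .$$
Put $\Sigma=\sum_{i\geq2}\sqrt{H(Q_i)}$, so that $\Sigma\geq\max\{\sqrt v,v/\sqrt u\}$. Merging the $Q_i$ cannot improve the partition, whence
$$\sqrt u+\Sigma\leq\frac{\sqrt M}\varepsilon+\sqrt{u+v+M}\leq\sqrt u+\frac\Sigma2+\frac{2\sqrt M}\varepsilon .$$
Thus $v\leq\Sigma^2\leq16M/\varepsilon^2$, and \eqref{near} holds for $Q_1$.

Discard the blocks with $H(Q)\leq\sqrt\eta N$. Since $H(Q)\geq M$, the number of points assigned to them is at most
$$C\sum(H(Q)+\rho)^2\leq C\Bigl(\sqrt\eta N+\frac{\rho^2}M\Bigr)\sum H(Q)\leq C\sqrt\eta N^2 .$$
At most $C/\sqrt\eta$ blocks remain. For each of them, let $P_Q$ be the convex hull of the squares $z+[0,1]^2$, with $z$ assigned to $Q$. By \eqref{near}, at such a point $z$ each of the forms $\lambda,-\lambda_p$ exceeds its maximum on $Q$ by at most $\rho$. So $|P_Q|\leq H(Q)+C\rho$. If $\tp P_Q\leq w$, then $Q\subset I_w$. Now \eqref{Iw} and \eqref{slack} give
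$$\sum_{\tp P_Q\leq w}|P_Q|\leq(1-d')w+C\varepsilon N\qquad(w\geq0).$$
Hence the sets $N^{-1}P_Q\subset[0,1]^2$ with top greater than $C\varepsilon/(d'-d)$ form a $d$-admissible family. It covers an area of at least $1-s-C\sqrt\eta-C\varepsilon^2/(d'-d)^2$. Letting $\eta\to0$ gives $\A(d)\geq1-s$.
\end{proof}

It remains to prove Proposition \ref{amplify}. Fix a real representative of $x$ and put, for $j\geq0$ and $z\in\Z^2$,
$$m_j=2^j\ell,\quad M_j=m_j\log a,\quad f_j(z)=\frac{\kappa(W(z,M_j))}{M_j},\quad\varepsilon_j=\frac{\log(M_j+2)}{M_j}+\frac{M_j}N .$$
For large $\ell$ we have $0\leq f_j\leq2$. Lemma \ref{decode}(ii) gives
\begin{equation}\label{sub}
f_{j+1}(z)\leq\tfrac12\bigl(f_j(z)+f_j(z+(m_j,0))\bigr)+O(\varepsilon_j).
\end{equation}
Let $\E$ and $\mathbb P$ refer to a uniform point $z\in\{0,\dots,2N-1\}^2$. Translating a function bounded by $2$ by a vector $w$ changes its mean by $O(|w|/N)$.

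In the next three lemmas, scale indices in sums are at most $J$, and \emph{$\sum_{j\leq J}\varepsilon_j$ is assumed to be small enough in terms of the parameters $k,k_1,k_2,\gamma$ of the lemma}. This holds if $\ell$ and $N/m_J$ are large. Replacing $J$ by $J+k$ multiplies this sum by at most $O(2^k)$, so such shifts are harmless.

The first lemma bounds the total variation of $f_j$ over all scales. It uses the fact that the same $p$-adic digits can be read at every point of a suitable line, an idea that goes back to \cite{Ru,Ho}.

\begin{lem}\label{lines}
There are linearly independent $g_1,g_2\in\Z^2$, depending only on $a,b$, such that for $g\in\{g_1,g_2\}$ and $k\geq1$,
\begin{equation}\label{linemin}
\sum_j\E\Bigl[f_j(z)-\min_{|l|\leq m_{j+k}}f_j(z+lg)\Bigr]\leq Ck .
\end{equation}
Moreover, for any $w_j\in\Z^2$ with $|w_j|\leq m_{j+k}$,
\begin{equation}\label{variation}
\sum_j\E|f_j(z+w_j)-f_j(z)|\leq Ck,\qquad\sum_j\E|f_{j+1}(z)-f_j(z)|\leq C .
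\end{equation}
\end{lem}

\begin{proof}
The ratios $\ord_pb/\ord_pa\in[0,\infty]$, $p\in S$, are not all equal. Take $g_1=(\ord_pb,-\ord_pa)$ for a prime with the largest ratio, and $g_2=(-\ord_pb,\ord_pa)$ for a prime with the smallest. For $g\in\{g_1,g_2\}$, the number $q_g$ is an integer not divisible by the corresponding prime. So the largest divisor $h$ of $ab$ coprime to $q_g$ is at least $2$.

Write $M=M_j$ and $n=\lceil M/\log h\rceil$. Replacing $x$ by $q_zx$, we describe windows relative to $z$. For $1\leq i\leq2^k$ put $y_i=-in(1,1)+C_1m_{j+k}g$. Every prime factor of $ab/h$ divides $q_g$. So, if the integer constant $C_1$ is large, then for all $|l|\leq m_{j+k}$ the number $h^{in}q_{y_i+lg}$ is an integer coprime to $h$. Choose an integer constant $C_2$ so that all the windows $W(y_i+lg,M)$ have top at most $C_22^kM$.

Let $U_i$ be the window with first coordinate $h^{-in}$ and top $C_22^kM$. For every such $l$, $U_i$ is the hull of $U_{i-1}$ and $W(y_i+lg,M)$, and $|U_i|=|U_{i-1}|+M+O(1)$. Lemma \ref{decode}(iii) gives
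$$\kappa(U_i)\leq\kappa(U_{i-1})+M\min_{|l|\leq m_{j+k}}f_j(z+y_i+lg)+O_k(\log M).$$
The window $U_0$ contains $C_22^k$ windows $W((im_j,0),M)$ whose ranges cover its range.

Put $y^*=-2^kn(1,1)-(n',0)$. Here $0\leq n'\leq m_j$ is chosen so that $-2^kn\log h-\lambda(y^*)$ is within $\log a$ of a multiple of $M$. For an integer constant $c$ we have $U_{2^k}\subset W(y^*,M_{j+k+c})$. The range of the latter window is covered, up to length $O_k(1)$, by the ranges of $U_{2^k}$ and of $2^{k+c}-(C_2+1)2^k$ windows $W(y^*+(im_j,0),M)$. Two applications of Lemma \ref{decode}(ii) now give
$$2^{k+c}f_{j+k+c}(z+y^*)\leq\sum_yf_j(z+y)+\sum_{i=1}^{2^k}\min_{|l|\leq m_{j+k}}f_j(z+y_i+lg)+O_k(\varepsilon_j).$$
The first sum has $2^{k+c}-2^k$ terms. All the vectors $y,y_i,y^*$ are independent of $z$ and have length $O_k(M)$. Taking means, we find that the $j$th term of \eqref{linemin} is at most $2^c(\E f_j-\E f_{j+k+c})+O_k(\varepsilon_j)$. These bounds telescope to give \eqref{linemin}.

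For $|l|\leq m_{j+k}$ we have
$$\E|f_j(z+lg)-f_j(z)|\leq2\E\bigl(f_j(z)-f_j(z+lg)\bigr)_++O_k(\varepsilon_j).$$
Write $w_j=l_1g_1+l_2g_2+O(1)$ with $|l_1|,|l_2|\leq Cm_{j+k}$. The first bound in \eqref{variation} follows from \eqref{lip} and from \eqref{linemin} with $k+O(1)$ in place of $k$. Together with \eqref{sub}, it gives $\sum_j\E(f_{j+1}-f_j)_+\leq C$. Since $\sum_j\E(f_j-f_{j+1})\leq2$, the second bound follows.
\end{proof}

\begin{lem}\label{dips}
Let $0<\gamma<1$, let $k_2>k_1\geq\log_2(4/\gamma)$ be integers, and let $|w_j|\leq m_{j+k_2}$. Let $B_j$ be the set of $z$ such that $f_{j+k_2}(z+w_j)\geq f_j(z)+\gamma$ and there is no window $U\supset W(z,M_j)$ with
\begin{equation}\label{climb}
M_{j+k_1}\leq|U|\leq M_{j+k_2},\qquad\kappa(U)\leq(f_j(z)+\gamma)|U|.
\end{equation}
Then $\sum_j\mathbb P(B_j)\leq C(\gamma,k_1)\,k_22^{-k_2/2}$.
\end{lem}

\begin{proof}
Partition $\Z^2$ into grids $G=\{z_0+l_1g_1+l_2g_2\mid0\leq l_1,l_2<n\}$, with $n=\lfloor c\gamma m_{j+k_2}\rfloor$. For a small constant $c>0$, we have $M_j+|\conv G|\leq M_{j+k_2}$, and $f_{j+k_2}(\cdot+w_j)$ varies by at most $\gamma/2$ on $G$ by \eqref{lip}. We bound the density $\varrho$ of $B_j$ in $G$ in two ways.

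First split $B_j\cap G$ into at most $5/\gamma$ sets $Y$, on each of which $f_j$ varies by at most $\gamma/2$. Take a maximal $I\subset Y$ for which the windows $W(z,M_j)$ are free. Then $\#I\leq2^{k_2}$. For $z\in Y\setminus I$ there is a nonempty $I'\subset I$ such that the hull $U$ of the windows at $I'\cup\{z\}$ satisfies $M_j\#I'\leq|U|<M_j(\#I'+1)$. Lemma \ref{freebound}, applied to the windows at $I'$, gives
$$\kappa(U)\leq(f_j(z)+\gamma/2)|U|+2M_j .$$
Since \eqref{climb} fails, $|U|<M_{j+k_1}$. So every point of $Y$ is within $CM_{j+k_1}$ of $I$, and
\begin{equation}\label{sparse}
\varrho\leq C\gamma^{-3}4^{k_1}2^{-k_2}.
\end{equation}

Second, for $i=1$ or $i=2$, the set $B_j$ meets a proportion at least $\sqrt\varrho$ of the lines of $G$ in direction $g_i$. At every point $z$ of such a line,
$$\Psi_{i,j}(z):=\Bigl(f_{j+k_2}(z+w_j)-\min_{|l|\leq m_{j+k_2}}f_j(z+lg_i)\Bigr)_+\geq\frac\gamma2 .$$
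So $\sqrt\varrho$ is at most $2/\gamma$ times the mean of $\Psi_{1,j}+\Psi_{2,j}$ on $G$. Multiply this by the square root of \eqref{sparse}, and sum over the grids contained in $\{0,\dots,2N-1\}^2$. We obtain
$$\mathbb P(B_j)\leq C(\gamma,k_1)2^{-k_2/2}\,\E(\Psi_{1,j}+\Psi_{2,j})+O_{k_2}(\varepsilon_j).$$
Finally, $\sum_j\E\Psi_{i,j}\leq Ck_2$ by Lemma \ref{lines} and the triangle inequality.
\end{proof}

\begin{lem}\label{shape}
Let $0<\gamma<1$ and $k_0=\lceil\log_2(4/\gamma)\rceil$. There are functions $\Omega_i\geq0$ on $\Z^2$, $i\geq k_0$, with $\sum_i\E\Omega_i\leq C(\gamma)$ and the following property. If $M_i\leq|U|\leq M_{i+1}$ and $U$ contains a window $W(z',M')$ with $|z'-z|\leq m_i$, then
$$f_i(z)\leq\frac{\kappa(U)}{|U|}+\Omega_i(z)+\gamma .$$
\end{lem}

\begin{proof}
If $q$ is the first coordinate of $U$, then $q_{z'}/q$ is an integer at most $e^{M_{i+1}}$. So there are integer constants $c,c'$ such that every such $U$ is contained in $W=W(z^*,M_{i+c})$, where $z^*=z-c'(m_i,m_i)$. Put $z_h=z^*+(hm_{i-k_0},0)$ for $0\leq h<2^{c+k_0}$, and
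$$\omega=|f_{i+c}(z^*)-f_i(z)|+\sum_h|f_{i-k_0}(z_h)-f_i(z)|,\qquad\Omega_i(z)=2^{c+1}\omega .$$
By \eqref{variation}, $\sum_i\E\Omega_i\leq C(\gamma)$. Apply Lemma \ref{decode}(ii) in $W$ to $U$ and those windows $W(z_h,M_{i-k_0})$ whose ranges miss the range of $U$. This gives
$$(f_i(z)-\omega)M_{i+c}\leq\kappa(U)+(f_i(z)+\omega)(M_{i+c}-|U|)+2M_{i-k_0}+O_\gamma(\log M_i).$$
Rearrange and divide by $|U|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amplify}]
Let $0<\theta\leq\eta/10$ be small. The parameters $\tau,\gamma,k_1,k_2$ below are selected from finite lists that depend only on $\theta$. In particular $k_2\leq k^*$ for some $k^*=k^*(\theta)$. Take $\ell$ large and let $J_0$ be maximal with $m_{J_0}\leq c_\theta N$. Here $c_\theta>0$ is so small that the three lemmas apply, for all $J\leq J_0$, to all parameters on these lists.

By \eqref{variation}, the numbers
$$v_j=4\E|f_{j+1}(z)-f_j(z)|+4\E|f_j(z+(m_j,0))-f_j(z)|$$
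have bounded sum. So, if $N/\ell$ is large, there is $J\in[J_0-Ck^*/\theta^2,J_0]$ with $J\geq k^*$ and
\begin{equation}\label{topscale}
\sum_{J-k^*\leq j<J}v_j\leq\theta^2 .
\end{equation}
We prove the proposition with $M=M_J$, which lies in $[N/C_\eta,\eta N]$ for suitable $c_\theta$ and $C_\eta$.

Let $z_J$ be uniform on $\{0,\dots,N-1\}^2$. For $j<J$ put $z_j=z_{j+1}+(\xi_jm_j,0)$, where the $\xi_j\in\{0,1\}$ are independent fair coins. Write $\mathbf E$ for expectation in this space. Given the coins, the law of each $z_j$ is at most $4\mathbb P$. Put
$$X_j=f_j(z_j),\qquad Y_j=X_j-\tfrac12\bigl(f_j(z_{j+1})+f_j(z_{j+1}+(m_j,0))\bigr).$$
Given $z_J$ and the coins $\xi_i$ with $i>j$, the number $|Y_j|$ is determined and $Y_j$ is symmetric. We have $\mathbf E|X_{j+1}-X_j|\leq v_j$. By \eqref{sub} and \eqref{variation}, for a constant $C_0\geq1$,
\begin{equation}\label{step}
X_{j+1}-X_j\leq-Y_j+O(\varepsilon_j),\qquad\mathbf E\sum_{j<J}|Y_j|\leq C_0 .
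\end{equation}

\emph{Small steps.} Put $\tau_1=\theta$ and $\tau_{r+1}=\theta^6\tau_r^2$. For some $r\leq\lceil C_0/\theta^2\rceil$, the terms with $\tau_{r+1}<|Y_j|\leq\tau_r$ contribute at most $\theta^2$ to the expectation in \eqref{step}. Fix this $r$, and put $\tau=\tau_r$ and $n_0=C_0/(\theta\tau)$. Call $j$ large if $|Y_j|>\tau$, small if $|Y_j|\leq\theta^6\tau^2$, and medium otherwise. Each of the following fails with probability at most $\theta$:
\begin{enumerate}
\item there are at most $n_0$ large indices;
\item the sum of $|Y_j|$ over the medium indices is at most $\theta$;
\item $\sum_{J-k^*\leq j<J}|X_{j+1}-X_j|\leq\theta$;
\item $\bigl|\sum_{j\leq i<J,\ i\text{ small}}Y_i\bigr|\leq\theta/n_0$ for all $j$.
\end{enumerate}
For (i)--(iii), use Markov's inequality and \eqref{topscale}. The sums in (iv) form a martingale as $j$ decreases, with variance at most $C_0\theta^6\tau^2$. By Doob's inequality, (iv) fails with probability at most $C_0^3\theta^2\leq\theta$.

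\emph{Large steps.} Put $\gamma=\theta/n_0$ and take $k_0$, $\Omega_i$ from Lemma \ref{shape}. For $k_0\leq i<J$ let $V_i=\Omega_i(z_i)+|X_{i+1}-X_i|$, and let $V_i=0$ otherwise. Then $\mathbf E\sum_iV_i\leq C'$ for some $C'=C'(\gamma)$. So, except with probability $\theta$,
\begin{enumerate}\setcounter{enumi}{4}
\item $\sum_iV_i\leq C'/\theta$.
\end{enumerate}
Choose $k_0=k^{(1)}<k^{(2)}<\cdots$ so that the bound of Lemma \ref{dips} is at most $\theta/4$ for each pair of consecutive terms. Put
$$\Sigma_r=\sum_{j\text{ large}}\ \sum_{k^{(r)}\leq i-j<k^{(r+1)}}V_i .$$
When (i) and (v) hold, $\sum_r\Sigma_r\leq n_0C'/\theta$. So for some $r\leq\lceil n_0C'/(\theta^2\gamma)\rceil$, the probability that (i) and (v) hold and $\Sigma_r>\gamma$ is at most $\theta$. Fix this $r$ and put $(k_1,k_2)=(k^{(r)},k^{(r+1)})$.

Condition on the coins and apply Lemma \ref{dips}, with $w_j=z_{j+k_2}-z_j$ for $j\leq J-k_2$. The probability that $z_j\in B_j$ for some such $j$ is at most $\theta$. Hence, with probability at least $1-7\theta$, properties (i)--(v) hold, $\Sigma_r\leq\gamma$, and $z_j\notin B_j$ for all $j\leq J-k_2$. We work on this event.

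We claim that
\begin{equation}\label{jump}
X_{j+k_2}\leq X_j+3\gamma\qquad\text{for every large }j\leq J-k_2 .
\end{equation}
We may assume that $X_{j+k_2}\geq X_j+\gamma$. Since $z_j\notin B_j$, some window $U\supset W(z_j,M_j)$ satisfies \eqref{climb}. Choose $j+k_1\leq i<j+k_2$ with $M_i\leq|U|\leq M_{i+1}$. As $|z_j-z_i|\leq m_i$, Lemma \ref{shape} gives $X_i\leq X_j+2\gamma+\Omega_i(z_i)$. Hence $X_{j+k_2}\leq X_j+2\gamma+\Sigma_r$, which proves \eqref{jump}.

\emph{Conclusion.} Start at $j=0$. Move from $j$ to $j+k_2$ if $j$ is large, and to $j+1$ otherwise. Stop at the first index exceeding $J-k_2$. There are at most $n_0$ long moves, and by \eqref{jump} they increase $X$ by at most $3\theta$ in total. The short moves form at most $2n_0$ runs. By \eqref{step}, (ii) and (iv), they increase $X$ by at most $4\theta+\theta+C\sum_j\varepsilon_j\leq6\theta$ in total. With (iii), this gives
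$$X_J\leq X_0+10\theta\leq X_0+\eta$$
with probability at least $1-7\theta$. The laws of $z_0$ and $z_J$ differ by at most $m_J/N\leq\theta$ on any set. Therefore
$$\delta_x^N(\{\kappa_{M_J}\leq2\eta M_J\})\geq\delta_x^N(\{\kappa_L\leq\eta L\})-8\theta .$$
This proves Proposition \ref{amplify} and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
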